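# The one cycle hypothesis out of equilibrium: how many cells, and which statistics.

Claude

*Autonomous unpublished manuscript*

**Abstract:** *the discrete ergodic hypothesis is examined for dissipative Anosov systems. The number of cells in the longest cycle is computed to leading exponential order, and the statistics of the longest cycles, and of almost all cycles, is identified. It obeys Ruelle's principle if and only if the system is conservative or the cells resolve only the unstable directions. If they resolve stable and unstable directions equally, a reversible system in a weak field is led to a state with zero entropy production.*

## §1 *The one cycle hypothesis and the counting of cells.*

Once phase space is cut into finitely many cells, Boltzmann's ergodic hypothesis says that the motion runs through the energy surface in a single cycle. The stationary distribution is then uniform, and the entropy is the logarithm of the length of the cycle.

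In §4 of [G94] Gallavotti carries this picture over to thermostatted systems, where volume contracts and most cells are transient. He assumes that the recurrent cells form one cycle and lie along an unstable surface. A heuristic argument then leads to Ruelle's principle: the stationary state is the SRB distribution. In [G01], [G04], [G14] the recurrent cells are counted, again heuristically, and the logarithm of their number is discussed as an entropy.

Out of equilibrium, however, the set of recurrent cells is not given in advance, since different discretizations of one motion leave different cycles.

**Question:** *how long can a cycle of cells be? And what is the statistics of the longest cycles, or of a cycle picked at random among all of them?*

For conservative maps the theorem of Lax, in the cyclic form of Alpern, [La], [Al], gives cycles containing all the cells. Conversely, Góra and Boyarsky, [GB], showed for interval maps that computed orbits filling a fixed fraction of the grid yield absolutely continuous measures. Generic discretizations are studied in [Gu], and the periods produced by ordinary round-off are estimated heuristically in [GOY]. Schroeder and Weil, [SW], bound the longest orbit segments without close returns by the box dimension, and attain this bound in homogeneous examples. For a dissipative Anosov map that bound is just the total number of cells. I know of no earlier determination of the true exponent, or of the statistics, in the dissipative case.

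The answer involves a functional which, on surfaces, is half of Young's expression for the dimension of a measure, [Y]. Its maximizers on surfaces were studied by Barreira and Wolf, [BW], and I claim no novelty for their description as Gibbs states. The new point is that they govern all long cycles.

This is not a statement about typical points of a fixed measure. A cycle may change its statistics on the very time scale over which a cell remembers the motion. The cells met during such a change can be far more numerous than those of any stationary regime. In the related problem of the dimension of self-affine sponges, non stationary strategies do beat all invariant measures, [DS]. In §4 we shall see that here they cannot.

## §2 *Cells, cycles and the main theorem.*

Following the chaotic hypothesis, [GC], let $S$ be a $C^2$ topologically mixing Anosov diffeomorphism of a compact manifold $M$ of any dimension. Set

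$$u=\log|\det \partial S|_{E^u}|,\qquad s=-\log|\det\partial S|_{E^s}|,\qquad \sigma=-\log|\det\partial S| .\tag{2.1}$$

In an adapted metric $u,s$ are positive Hölder functions. The contraction rate $\sigma$ is cohomologous to $s-u$. Below, $\nu$ is an invariant probability, $h(\nu)$ is its entropy, and $\asymp$ means equality up to bounded factors. The following facts are standard, [Bo], [Ru], [W].

**(F1)** A fine Markov partition codes $M$, finite to one, by a mixing subshift of finite type $\Omega$, whose shift is also denoted $S$. On a cylinder, the sum of a Hölder function along the specified positions varies by $O(1)$. The cylinder specifying $\omega_{-m},\dots,\omega_n$ codes a rectangle whose unstable and stable faces have areas
$$\asymp e^{-\sum_{j=0}^{n}u(S^j\omega)},\qquad \asymp e^{-\sum_{j=-m}^{-1}s(S^j\omega)}.$$
Its volume is comparable to their product. Rectangles of disjoint cylinders overlap in zero volume.

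**(F2)** The entropy is upper semicontinuous. With $P(f)=\max_\nu\,(h(\nu)+\nu(f))$,
$$h(\nu)=\inf\{-\nu(f):\ f\in C(M),\ P(f)\le0\}.$$
The sum of $\exp\sup_w\sum_{j<\ell}f\circ S^j$ over the words $w$ of length $\ell$ is $e^{\ell P(f)+o(\ell)}$. The error is $O(1)$, instead of $o(\ell)$, on bounded sets of Hölder functions.

**(F3)** A Hölder $f$ has a unique equilibrium state, i.e. a unique $\nu$ realizing $P(f)$. It is ergodic and has positive entropy. Two Hölder functions share it only if their difference is cohomologous to a constant. On Hölder functions $P$ is analytic.

**(F4)** $P(-u)=P(-s)=0$. Thus $h(\nu)\le\nu(u)$, with equality only for the SRB distribution $\mu_+$, and $h(\nu)\le\nu(s)$, with equality only for the SRB distribution $\mu_-$ of $S^{-1}$. One has $\mu_+=\mu_-$ exactly when $S$ preserves an absolutely continuous probability. We then call $S$ *conservative*. Otherwise it is *dissipative*, and $\sigma_+=\mu_+(\sigma)>0$.

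Our cells will all have volume $\asymp v=e^{-L}$, and a shape fixed by a parameter $\alpha\in(0,1]$. For a word $w$ let $U(w)$ and $\Sigma(w)$ be the minima, over its cylinder, of the sums of $u$ and of $s$ along $w$. Given $\omega$, take the shortest nonempty words such that

$$U(\omega_0\ldots\omega_n)\ge\alpha L,\qquad \Sigma(\omega_{-m}\ldots\omega_{-1})\ge(1-\alpha)L .\tag{2.2}$$

The *cell* of $\omega$ is the cylinder specifying $\omega_{-m},\dots,\omega_n$, and $[-m,n]$ is its *window*. The cells partition $\Omega$, and their faces have areas $\asymp v^\alpha$ and $\asymp v^{1-\alpha}$.

For $\alpha=1/2$ stable and unstable directions are treated alike. For $\alpha=1$ only the unstable surfaces are subdivided, which is the picture of [G94]. Regular lattices are treated in §5.

**Definition:** *a cycle of length $N$ is a cyclic sequence of distinct cells $c_t$, $t\in\mathbb Z/N\mathbb Z$, with $Sc_t\cap c_{t+1}\ne\emptyset$.*

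By mixing, every cycle can be completed to a map of all the cells, using only such transitions, of which it is the only recurrent set. So the cycles are exactly the attractors allowed by the one cycle hypothesis.

Each cycle is the itinerary of a unique periodic sequence. Indeed, place the word of $c_t$ with its origin at $t$. Since $U,\Sigma$ do not decrease when a word is extended, both ends of the window are nondecreasing in $t$. Consecutive words agree where they overlap. Hence all the words agree, and they define $\omega$ with $S^t\omega\in c_t$. The *statistics* of the cycle is the uniform distribution on the corresponding periodic orbit in $M$.

Define

$$\mathcal D(\nu)=h(\nu)\Big(\frac{\alpha}{\nu(u)}+\frac{1-\alpha}{\nu(s)}\Big),\qquad D=\max_\nu\mathcal D(\nu).\tag{2.3}$$

The maximum exists by (F2).

**Theorem 1:** *let $v\to0$ at fixed $\alpha$.*

*(a) The longest cycle has $v^{-D+o(1)}$ cells. For every $\varepsilon>0$, all but a vanishing fraction of the cycles have at least $v^{-D+\varepsilon}$ cells.*

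*(b) $\mathcal D$ has finitely many maximizers, all ergodic. Every limit of the statistics of cycles with $v^{-D+o(1)}$ cells is a convex combination of them.*

*(c) If $S$ is conservative or $\alpha=1$, then $D=1$ and $\mu_+$ is the only maximizer. In every other case $\mathcal D(\mu_+)<D<1$, and all the limits in (b) are singular with respect to $\mu_+$.*

*(d) Let $\nu$ be ergodic with $h(\nu)>0$. There are cycles with $v^{-\mathcal D(\nu)+o(1)}$ cells whose statistics tends to $\nu$, and no larger exponent is possible for such cycles.*

Thus counting cells does prove Ruelle's principle when $\alpha=1$. For a dissipative system and any other $\alpha$, the SRB cycles are shorter than the longest ones by a power of $v$, and they are a vanishing minority.

## §3 *The maximizers. Construction of long cycles.*

By (F4), $\mathcal D\le1$. Equality requires $\nu=\mu_+$ and, if $\alpha<1$, also $\nu=\mu_-$. This gives the first sentence of (c), and $D<1$ in the other cases.

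Let $\alpha<1$. Put $\tilde u=u/\alpha$, $\tilde s=s/(1-\alpha)$ and, for real $\theta$,

$$\varphi_\theta=\theta^2\tilde u+(1-\theta)^2\tilde s,\qquad g_\theta=\theta\tilde u-(1-\theta)\tilde s .\tag{3.1}$$

The minimum of $\nu(\varphi_\theta)$ over $\theta$ is $(1/\nu(\tilde u)+1/\nu(\tilde s))^{-1}$. It is attained only at the $\theta\in(0,1)$ for which $\nu(g_\theta)=0$. Therefore

$$h(\nu)\le D\,\nu(\varphi_\theta),\quad\text{with equality iff }\ \mathcal D(\nu)=D\ \text{ and }\ \nu(g_\theta)=0 .\tag{3.2}$$

So $P(-D\varphi_\theta)\le0$, and the maximizers are the equilibrium states $m_\theta$ of $-D\varphi_\theta$ at the zeros of $\theta\mapsto P(-D\varphi_\theta)$. This function is analytic and vanishes only inside $(0,1)$, so it has finitely many zeros.

If one of these $m_\theta$ equals $\mu_+$, then $D\varphi_\theta-u$ is cohomologous to a constant, which is $0$ because both pressures vanish. Hence $s$ is cohomologous to $cu$ for some $c$. Since $P(-cu)=P(-s)=0=P(-u)$ and $u>0$, we get $c=1$, and $S$ is conservative. Distinct ergodic measures are mutually singular, so (c) will follow from (b).

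Now let $\alpha\in(0,1]$.

**Proposition 1:** *let $\nu$ be ergodic with $h(\nu)>0$, let $V$ be a neighbourhood of $\nu$, and let $\eta>0$. There is $c>0$ such that, for all small $v$ and some $N\ge v^{-\mathcal D(\nu)+\eta}$, at least $e^{cN}$ cycles of length $N$ have statistics in $V$.*

The proof uses the Lovász local lemma, as is done for words without repetitions in [EGYM]. We need the following form, which is the general lemma of [AS, §5.1] with weights $2\Pr(B)$.

*Let finitely many events $B$ depend on independent variables. Suppose that, for each $B$, the probabilities of the events sharing a variable with $B$ (including $B$) add up to at most $1/4$. Then none occurs with probability at least $\exp(-4\sum_B\Pr(B))$.*

*Proof of Proposition 1.* Fix a small $\varepsilon>0$ and finitely many continuous functions, including $u,s$ and those defining $V$. For large $k$ there are $q\ge e^{k(h(\nu)-\varepsilon)}$ words of length $k$, the *blocks*, with two properties:

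- they can be concatenated freely;
- in any concatenation, the average of each chosen function over each block is within $\varepsilon$ of its $\nu$-average.

To obtain them, lift $\nu$ to an ergodic measure on $\Omega$ and apply the Shannon–McMillan and ergodic theorems. Then use mixing to add a bounded number of letters at both ends of the typical words.

In any concatenation, the window at time $t$ contains $[t-\ell_-,t+\ell_+)$, where

$$\ell_+=\frac{\alpha L}{\nu(u)+\varepsilon}-O(1),\qquad \ell_-=\frac{(1-\alpha)L}{\nu(s)+\varepsilon}-O(1).$$

Let $\ell=\ell_++\ell_-$ and $p=q^{2-\ell/k}$, and let $N$ be the largest multiple of $k$ below $1/(pL^3)$. For small $\varepsilon$ we have $N\ge v^{-\mathcal D(\nu)+\eta}$. Arrange $N/k$ independent, uniformly chosen blocks on a circle. For $t\ne t'$ let $B_{t,t'}$ be the event that the words on $[t-\ell_-,t+\ell_+)$ and $[t'-\ell_-,t'+\ell_+)$ coincide.

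Then $\Pr(B_{t,t'})\le p$, even when the two intervals overlap. To see this, let $t'$ follow $t$ at distance $j\le N/2$. The interval around $t'$ contains at least $\ell/k-2$ whole blocks. Condition on all the other blocks. On $B_{t,t'}$ each letter of the whole blocks repeats the letter $j$ places to its left, so these blocks are determined one letter after another.

Each event involves $O(L)$ blocks, and each block enters $O(LN)$ events. As $L^2Np\to0$, the local lemma applies. At least $q^{N/k}e^{-4N/L^3}$ arrangements therefore visit $N$ distinct cells. Their statistics is in $V$, and each cycle arises at most $N$ times. ∎

Apply this to a maximizer. It gives the lower bound in (a), and at least $\exp(c\,v^{-D+\varepsilon/2})$ cycles. Cycles are determined by periodic sequences, so at most $\exp(Cv^{-D+\varepsilon})$ of them are shorter than $v^{-D+\varepsilon}$. This proves the second sentence of (a). A diagonal argument gives the lower bound in (d).

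## §4 *No cycle does better.*

The remaining assertions of Theorem 1 are contained in the next statement, which does not require periodicity.

**Proposition 2:** *along a sequence $L\to\infty$, consider orbit segments $S^t\omega$, $0\le t<N$, which visit each cell at most $C$ times. Suppose that $L^{-1}\log N\to D'>0$ and that their empirical distributions tend to $\mu$. Then $D'\le D$. If $D'=D$, then $\mu$ is a convex combination of maximizers. If $\mu$ is ergodic, then $D'\le\mathcal D(\mu)$.*

*Proof.* **Step 1: most windows carry enough entropy.** Let $f\in C(M)$ have $P(f)\le0$, and let $D''<D'$. By (F2), at most $e^{D''L+o(L)}$ words of length $O(L)$ allow the sum of $f$ along them to be $\ge-D''L$. A cell is such a word with a marked position. Hence, for all but $o(N)$ of the times $t$, the sum of $-f$ over the window at $t$ exceeds $D''L$.

**Step 2: the limit on the time scale $L$.** Choose $t_0$ uniformly in $[0,N)$. For $\tau<\tau'$ define a measure on $M$ by

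$$X[\tau,\tau'](f)=\frac1L\int_{t_0+\tau L}^{t_0+\tau' L}f(S^{\lfloor r\rfloor}\omega)\,dr .\tag{4.1}$$

This is additive in the interval and Lipschitz in the endpoints. By compactness, a subsequence of these random paths converges in law. Call the limit $X$ again. It has three properties:

- $X[\tau,\tau']$ is an invariant measure of mass $\tau'-\tau$;
- the law of $X$ is invariant under translations of $\tau$, because $N/L\to\infty$;
- the expectation of $X[\tau,\tau']$ is $(\tau'-\tau)\mu$.

Define the window $[a,b]=[a(\tau),b(\tau)]$ of $\tau$ by

$$X[\tau,b](u)=\alpha,\qquad X[a,\tau](s)=1-\alpha .\tag{4.2}$$

Since $u,s$ are bounded below, $a$ and $b$ depend continuously on $(X,\tau)$, and they lie within a fixed distance $T$ of $\tau$. Before the limit, (4.2) gives the rescaled window of the cell up to $O(1/L)$.

Step 1 therefore yields $-X[a,b](f)\ge D'$ almost surely, for each $\tau$ and each $f$ with $P(f)\le0$. Take countable dense sets of $\tau$ and $f$, and use continuity and (F2). Almost surely,

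$$h(X[a(\tau),b(\tau)])\ge D'\qquad\text{for all }\tau,\tag{4.3}$$

where $h$ is extended by $h(c\nu)=c\,h(\nu)$.

If $\mu$ is ergodic, it is extremal, so $X[\tau,\tau']=(\tau'-\tau)\mu$ almost surely. Then (4.2) and (4.3) give $D'\le\mathcal D(\mu)$.

If $\alpha=1$, then $D'\le h(X[\tau,b])\le X[\tau,b](u)=1=D$. When $D'=1$, every $X[\tau,b]$ is proportional to $\mu_+$, and so $\mu=\mu_+$.

From now on let $\alpha<1$ and $D'\ge D$, and fix a path obeying (4.3).

**Step 3: a minimum principle.** For $\theta\in(0,1)$ let $G_\theta$ be the function with $G_\theta(0)=0$ and increments $X[\tau,\tau'](g_\theta)$. By (3.1),

$$\varphi_\theta=\theta\tilde u-(1-\theta)g_\theta=(1-\theta)\tilde s+\theta g_\theta .$$

Use the first form on $[\tau,b]$ and the second on $[a,\tau]$. With (4.2) this gives

$$X[a,b](\varphi_\theta)=1-(1-\theta)\big(G_\theta(b)-G_\theta(\tau)\big)-\theta\big(G_\theta(a)-G_\theta(\tau)\big).\tag{4.4}$$

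Suppose that $\tau$ minimizes $G_\theta$ on its own window. Then (4.3), (3.2) and (4.4) give

$$D'\le h(X[a,b])\le D\,X[a,b](\varphi_\theta)\le D .$$

So $D'=D$, and equality holds in (3.2). Thus $X[a,b]=(b-a)m_\theta$, where $m_\theta$ is a maximizer and $m_\theta(g_\theta)=0$. Since $m_\theta$ is ergodic, $X$ is proportional to $m_\theta$ on every subinterval of $[a,b]$. In particular *$G_\theta$ is constant on $[a,b]$.*

**Step 4: the minimum is attained everywhere.** By the ergodic theorem, almost surely the time averages of $X(\tilde u)$ and $X(\tilde s)$ converge as $\tau\to\pm\infty$. The limits $\bar u,\bar s>0$ may be random, but they are the same in both directions. Put $\theta=\bar s/(\bar u+\bar s)$ and fix a real number $z$.

If $\theta<\theta'<1$, then $G_{\theta'}\to+\infty$ as $\tau\to+\infty$. So $G_{\theta'}$ has a leftmost minimum point on $[z,\infty)$. This point lies in $[z,z+T]$: otherwise its window would be inside $[z,\infty)$, and Step 3 would produce minimum points further to the left. Letting $\theta'\downarrow\theta$,

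$$\inf_{[z,\infty)}G_\theta=\min_{[z,z+T]}G_\theta .$$

The symmetric argument, with $\theta'\uparrow\theta$ and the rightmost minimum point on $(-\infty,z+T]$, gives

$$\inf_{(-\infty,z+T]}G_\theta=\min_{[z,z+T]}G_\theta .$$

Hence $G_\theta$ attains its infimum over the whole line. The set of its minimum points is closed, and it is open by Step 3, so it is the whole line. By Step 3 again, $D'=D$ and $X[0,1]$ is a maximizer, almost surely. Its expectation is $\mu$. ∎

This completes the proof of Theorem 1.

## §5 *Weak fields. Regular lattices.*

Let $E\mapsto S_E$ be a $C^1$ curve of $C^2$ diffeomorphisms, with $S_0$ as in §2 and preserving a smooth volume. We compute $\sigma$ with this volume. By structural stability one subshift codes all the $S_E$ with $E$ small. On it, in a suitable Hölder norm, $u$ and $s$ depend continuously on $E$, and $\sigma=O(E)$. Consider

$$e(\gamma)=P(-(1-\gamma)u-\gamma s)=P(-u-\gamma\sigma).$$

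We have $e(0)=e(1)=0$ and $e'(0)=-\sigma_+$, while $e'''=O(E^3)$ by analyticity of $P$. Hence, on $[0,1]$,

$$e(\gamma)=-\sigma_+\gamma(1-\gamma)+O(E^3).\tag{5.1}$$

Call $S_E$ *reversible* if $iS_E=S_E^{-1}i$ for some diffeomorphism $i$. The condition $\sigma_+\ge cE^2$, with $c>0$, expresses a nonzero conductivity.

**Theorem 2:** *let $\alpha=1/2$ and let the $S_E$ be reversible. For small $E$ there is a single maximizer $m$, the equilibrium state of $-D(u+s)/2$, and $m(\sigma)=0$. So the entropy production of the longest cycles, and of almost all cycles, tends to zero as $v\to0$. If $\sigma_+\ge cE^2$, then as $E\to0$*

$$1-D=\big(\tfrac12+o(1)\big)\big(1-\mathcal D(\mu_+)\big).\tag{5.2}$$

*Proof.* Since $\mathcal D(\mu_+)=1-\sigma_+/(2\mu_+(s))$, we have $D\to1$ as $E\to0$. By (F3), $P(-D\varphi_\theta)$ converges in $C^2[0,1]$ to the function $P(-(1+(2\theta-1)^2)u)$ of the system $S_0$. The latter has a unique maximum, which is nondegenerate. So for small $E$ the nonpositive function $P(-D\varphi_\theta)$ has only one zero, and the maximizer is unique.

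Time reversal preserves $h(\nu)$ and exchanges $\nu(u)$ with $\nu(s)$. It therefore fixes $m$. Thus $m(u)=m(s)$, which gives $m(\sigma)=0$ and $\theta=1/2$.

Let $\lambda$ be the average of $u$ in the invariant volume of $S_0$. Comparing $P(-D(u+s)/2)=0$ with $e(1/2)$ in (5.1) gives $(1-D)(\lambda+o(1))=\sigma_+/4+O(E^3)$. On the other hand $(1-\mathcal D(\mu_+))(\lambda+o(1))=\sigma_+/2$. ∎

These conclusions are not an effect of cutting the cells along the invariant manifolds. Let $M=\mathbb T^d$, with the sup distance, and consider the lattice of spacing $\delta$, where $1/\delta$ is an integer. A *lattice cycle* is a cyclic sequence of distinct lattice points with

$$|x_{t+1}-Sx_t|\le K\delta .\tag{5.3}$$

Here $K$ is any fixed constant larger than some $K_0(S)$.

Choose rates $0<\lambda_1\le\lambda_2$ and $0<\kappa_1\le\kappa_2$ such that, up to constant factors, $\partial S^n$ expands unstable vectors by between $e^{n\lambda_1}$ and $e^{n\lambda_2}$, and $\partial S^{-n}$ expands stable vectors by between $e^{n\kappa_1}$ and $e^{n\kappa_2}$. Put

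$$\Delta(\lambda,\kappa)=\min_\nu\Big(\frac{\nu(u)-h(\nu)}{\lambda}+\frac{\nu(s)-h(\nu)}{\kappa}\Big)=-\Big(\frac1\lambda+\frac1\kappa\Big)\,e\Big(\frac{\lambda}{\lambda+\kappa}\Big).\tag{5.4}$$

By (F4), $\Delta>0$ exactly when $S$ is dissipative.

**Theorem 3:** *(a) If $d=2$, Theorems 1 and 2 hold for lattice cycles, with $\alpha=1/2$ and $v=\delta^2$. In particular the longest one has $\delta^{-2D+o(1)}$ points, and $2D$ is the largest Hausdorff dimension of an ergodic invariant measure.*

*(b) For any $d$, a set of lattice points permuted in agreement with (5.3) has at most $C\delta^{-d+\Delta(\lambda_2,\kappa_2)}$ elements.*

*(c) For any $d$ and $\eta>0$, all but a vanishing fraction of the lattice cycles have at least $\delta^{-d+\Delta(\lambda_1,\kappa_1)+\eta}$ points. Lattice cycles whose statistics tends to $\mu_+$ have at most $\delta^{-d+\sigma_+/\kappa_2+o(1)}$ points.*

By (c), almost all lattice cycles stay away from $\mu_+$ as soon as $\Delta(\lambda_1,\kappa_1)<\sigma_+/\kappa_2$. By (5.1), $\Delta(\lambda,\kappa)=\sigma_+/(\lambda+\kappa)+O(E^3)$. So in a weak field with $\sigma_+\ge cE^2$ it suffices that $S_0$ satisfy $\kappa_2<\lambda_1+\kappa_1$. This holds, in every dimension, for hyperbolic automorphisms with one contracting direction.

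*Proof.* **Rounding.** Let $y_t$, $t\in\mathbb Z/N\mathbb Z$, be a periodic orbit. Suppose that each $y_t$ is within $2R\delta$ of $y_{t'}$ for at most $C_1$ indices $t'$, where $R$ is an integer with $(2R)^d>C_1$. Choose distinct lattice points $x_t$ within $R\delta$ of $y_t$, one after another. There are at least two choices each time. This yields at least $2^N/N$ lattice cycles, provided $K\ge(1+\operatorname{Lip}S)R$.

There are at most $\delta^{-d}C^\ell$ lattice cycles of length $\le\ell$. As in §3, the assertions about almost all cycles therefore follow once such long orbits are constructed.

**Part (a).** For $d=2$ and $\alpha=1/2$ the cells have diameter $O(v^{1/2})$ and area $\asymp v$. Take $v=(R\delta)^2$. A ball of radius $2R\delta$ meets at most $C_1$ cells, with $C_1$ independent of $R$. For $R$ large, the cycles of Proposition 1 can thus be rounded.

Conversely, by Lipschitz shadowing, [Pi], a sequence obeying (5.3) stays within $O(\delta)$ of a true orbit. If its points are distinct, the orbit segment visits each cell with $v=\delta^2$ a bounded number of times, and Proposition 2 applies.¹ Finally, $2\mathcal D(\nu)=\dim_H\nu$ for ergodic $\nu$, by [Y].

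**Part (b).** Let $\Lambda=\log(1/\delta)$, $n_+=\lfloor\Lambda/\lambda_2\rfloor$, $n_-=\lfloor\Lambda/\kappa_2\rfloor$, $n=n_++n_-$ and $\gamma=n_-/n$. Define

$$F(x)=-\gamma\sum_{j=0}^{n_+-1}\sigma(S^jx)+(1-\gamma)\sum_{j=-n_-}^{-1}\sigma(S^jx).$$

An error $O(\delta)$ per step grows at most to $O(\delta e^{j\lambda_2})$ after $j$ steps forward, and to $O(\delta e^{j\kappa_2})$ after $j$ steps backward. Since $\sigma$ is Lipschitz, each of the two sums changes by $O(1)$ if $x$ moves by $\delta$, or if $S$ is replaced by the permutation.

Let $A$ be the permuted set. After that replacement the sum of $F$ over $A$ is exactly zero, because $\gamma n_+=(1-\gamma)n_-$. By Jensen's inequality, and the substitution $x=S^{n_-}y$,

$$\#A\le C\sum_{x\in A}e^{F(x)}\le C'\delta^{-d}\int e^{F(x)}dx=C'\delta^{-d}\int e^{-\gamma\sum_{j=0}^{n-1}\sigma(S^jy)}dy .$$

By (F1) and (F2) the last integral is $\asymp e^{n\,e(\gamma)}\asymp\delta^{\Delta(\lambda_2,\kappa_2)}$.

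**Part (c), second sentence.** Keep the same $n_-$ and fix $\varepsilon>0$. For large fixed $k$, the $k$-step average of $\sigma$ is close to $\sigma_+$ in $L^1(\mu_+)$. Pass to the cycle by weak convergence, and cut $n_-$ into stretches of length $k$. It follows that, at all but a vanishing fraction of the points, the sum of $\sigma$ over the preceding $n_-$ points is at least $n_-(\sigma_+-\varepsilon)$.

On the $\delta$-cubes around these points, $|\det\partial S^{-n_-}|\ge c\,e^{n_-(\sigma_+-\varepsilon)}$. This Jacobian has integral $1$. So there are at most $C\delta^{-d}e^{-n_-(\sigma_+-\varepsilon)}$ such points.

**Part (c), first sentence.** Write $\Delta=\Delta(\lambda_1,\kappa_1)$. We may suppose $\Delta<d$, since otherwise there is nothing to prove. Take the equilibrium state $\nu$ realizing (5.4), and random blocks for $\nu$ as in Proposition 1. Now let $n_+=\lceil\Lambda/\lambda_1\rceil$ and $n_-=\lceil\Lambda/\kappa_1\rceil$.

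Let $Q_t$ be the rectangle specified by the letters in $[t-n_-,t+n_+]$. Its diameter is $O(\delta)$, and its volume is at least

$$c\,e^{-n_+(\nu(u)+\varepsilon)-n_-(\nu(s)+\varepsilon)}.$$

Each possible $Q_t$ has probability at most $Ce^{-(n_++n_-)(h(\nu)-\varepsilon)}$. Counting by volume the rectangles that fit in a ball of radius $O(\delta)$, we find that $Q_t$ meets a given such ball with probability at most $p=\delta^{d-\Delta-O(\varepsilon)}$.

Let $N$ be the largest multiple of $k$ below $1/(p\Lambda^3)$. Put $g=n_++n_-+2k$ and $n'=\lfloor\Lambda/(2\lambda_2)\rfloor$. We forbid two kinds of events.

1. The times $t,t'$ are more than $g$ apart, and $Q_t,Q_{t'}$ are within $2R\delta$. The two rectangles are independent, so the probability is at most $p$.
2. The times $t\ne t'$ are at most $2g$ apart, and the words of length $n'$ starting there coincide. As in §3, the probability is at most $q^{2-n'/k}\le\delta^{c'}$ for some $c'>0$.

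The sums in the local lemma are $O(\Lambda^2Np+\Lambda^3\delta^{c'})\to0$. Hence some periodic orbit $y_t$ avoids all these events.

Fix $t$. The indices $t'$ with $|y_{t'}-y_t|\le2R\delta$ are all within $g$ of $t$, so they start distinct words of length $n'$. For small $\delta$ the rectangles of these words lie in

$$\{y:\ |S^jy-S^jy_t|\le\rho\ \text{ for }0\le j<n'\},$$

where $\rho$ is twice the diameter of the Markov partition. By (F1) and the volume lemma, [Bo, Ch. 4], this set and each of those rectangles have volume $\asymp\exp(-\sum_{j<n'}u(S^jy_t))$. There are thus at most $C_1$ such indices, with $C_1$ independent of $R$ and $\varepsilon$. For $R$ large the orbit can be rounded, and $\varepsilon$ is arbitrary. ∎

¹ The sequence need not be closed. So on $\mathbb T^2$ no program with error $K\delta$ per step can visit more than $\delta^{-2D+o(1)}$ points before repeating itself. This is a sharp dissipative analogue of Boltzmann's estimate of the recurrence time.

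## §6 *Counting and Ruelle's principle. Outlook.*

In equilibrium, the one cycle hypothesis, the maximal count of cells and the physical statistics all select the same distribution, for every shape of the cells. Theorem 1 shows that for $\alpha<1$ this agreement characterizes equilibrium. The one cycle hypothesis alone is compatible with every ergodic state of positive entropy, by (d). Together with the maximal count it gives the SRB distribution of a dissipative system only if $\alpha=1$. The assumption in [G94] that the cells lie along the unstable surfaces therefore carries the arrow of time. When stable and unstable directions are treated alike, Theorem 2 shows that the entropy production disappears.

None of this contradicts Ruelle's principle for initial data chosen with a density. Nor does it say that an ordinary simulation gives wrong averages, since round-off has no reason to choose uniformly among the cycles.

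Two problems remain. Uniform hyperbolicity has been assumed throughout, and is not proved here for the particle model of [G94]. And for regular lattices in dimension $d\ge3$, Theorem 3 in general only brackets the exponent. In view of [DS], I would not take for granted that invariant measures still determine it.
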